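# Branching Bisimilarity with Explicit Divergence and the First Recursively Inaccessible Ordinal

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the complexity of branching bisimilarity with explicit divergence on computable transition systems. Inequivalence is semirecursive in the hyperjump functional $\mathsf E_1$, and it is complete for that class already on one prefix-recognisable system and on one CCS specification. The first recursively inaccessible ordinal is the exact bound on partition refinement, on the depth of distinguishing formulas, and on the ranks in proofs by well-founded bisimulation. It follows that the modal characterisation of the equivalence is not provable from $\Delta^1_2$-comprehension and bar induction. We also classify the corresponding simulation preorder, which is strictly harder.

## 1 Introduction

Branching bisimilarity with explicit divergence (BB$^\Delta$) abstracts from finite internal activity, but records whether a process can continue such activity forever. Van Glabbeek and Weijland defined it by coloured traces [GW96], and van Glabbeek proposed a relational and a modal characterisation [Gla93]. Van Glabbeek, Luttik and Trčka proved that the three agree on arbitrary transition systems [GLT09]. Later work is surveyed in [Lut20].

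Much of [GLT09] is devoted to simplifying the divergence condition of the relational characterisation. Every version found there still quantifies over infinite paths. On a finite system this is harmless: one marks the states on $\tau$-cycles and then checks ordinary branching bisimilarity (cf. [DV95]). For infinite systems, the condition has been traded for rank functions [Nam97, Man03] or for a game with a Büchi winning condition [FKW17]. We ask how much the condition really costs.

Without divergence the answer is known. Strong, weak and branching bisimilarity each assert that a relation with an arithmetical property exists, so on computable systems they are $\Sigma^1_1$. This bound is attained by strong bisimilarity on prefix-recognisable systems [JS08], and by weak and branching bisimilarity on pushdown systems [Srb04, FY14]; see [San17] for the topological counterpart.

With divergence the bound fails for a simple reason: a tree of $\tau$-transitions is equivalent to deadlock iff it is well-founded. The evident upper bound is that of Büchi games, which by a theorem of Solovay correspond to $\Sigma^1_1$ inductive definitions (see [Mos09]). These two bounds are far apart, and we know of no earlier result that locates BB$^\Delta$ between them.

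We show that neither is tight. Let $\iota$ be the first recursively inaccessible ordinal, and let $\Sigma_1(L_\iota)$ be the class of sets of natural numbers that are $\Sigma_1$-definable over the constructible level $L_\iota$. These are the sets semidecidable by a program that may ask, of any total function it computes, whether that function describes a well-founded tree.

**Main theorem.** *On every computable transition system the complement of BB$^\Delta$ is in $\Sigma_1(L_\iota)$. There are a prefix-recognisable system and a finite CCS specification on which it is many-one complete for that class.*

So the marking technique has no analogue for infinite systems, even if well-foundedness tests may be iterated along any recursive ordinal. The theorem also measures each of the three characterisations. Refining colourings takes up to $\iota$ stages. Distinguishing formulas need all depths below $\iota$. Relational proofs with rank functions need all ordinals below $\iota$, whereas termination proofs for countably nondeterministic programs need only recursive ordinals [AP86]. Finally, the agreement of the relational and modal characterisations cannot be proved in the strong theory $\Delta^1_2\text{-CA}+\text{BI}$. By comparison, the image-finite Hennessy–Milner theorem is equivalent to $\mathrm{ACA}_0$ [TY26].

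Section 2 recalls the characterisations of BB$^\Delta$ and the recursion theory that we use. In Section 3 we prove the upper bound. In Section 4 we show that BB$^\Delta$ can evaluate infinite networks of well-foundedness tests, and in Section 5 we deduce the lower bound. Section 6 draws the consequences just mentioned. In Section 7 we show that the Büchi bound is tight for simulation with explicit divergence.

## 2 Preliminaries

We consider labelled transition systems (LTSs) with a countable set $S$ of states and a countable set of actions that contains $\tau$. We write $\twoheadrightarrow$ and $\to^+$ for zero or more and for one or more $\tau$-steps. The notation $s\xrightarrow{(a)}s'$ means that $s\xrightarrow{a}s'$, or that $a=\tau$ and $s=s'$. A *divergence* from $s$ is an infinite path $s=s_0\xrightarrow{\tau}s_1\xrightarrow{\tau}\cdots$. States and actions are coded as numbers, so that an LTS may be computable or arithmetical.

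**Relational characterisation.** We use the following conditions on a relation $\mathcal R$, named as in [GLT09]. Each is required for all $s\mathrel{\mathcal R}t$.

- **(T)** If $s\xrightarrow{a}s'$, then $t\twoheadrightarrow t''\xrightarrow{(a)}t'$ with $s\mathrel{\mathcal R}t''$ and $s'\mathrel{\mathcal R}t'$.
- **(D$_2$)** For every divergence $(s_k)$ from $s$ there are $t'$ and $k$ with $t\xrightarrow{\tau}t'$ and $s_k\mathrel{\mathcal R}t'$.
- **(D$_3$)** For every divergence $(s_k)$ from $s$ there is a divergence $(t_\ell)$ from $t$ such that for every $\ell$ some $k$ has $s_k\mathrel{\mathcal R}t_\ell$.
- **(D$_4$)** For every divergence $(s_k)$ from $s$ with $s_k\mathrel{\mathcal R}t$ for all $k$, there are $t'$ and $k$ with $t\to^+t'$ and $s_k\mathrel{\mathcal R}t'$.

Note that (D$_2$) implies (D$_4$). In this paper a *bisimulation* is a symmetric relation satisfying (T) and (D$_4$), and $s\simeq t$ means that some bisimulation relates $s$ and $t$. The relation $\simeq$ is BB$^\Delta$.

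**Modal characterisation.** Formulas are built with $\neg$, arbitrary conjunctions, and two modalities:

- $s\models\varphi\,a\,\psi$ iff $s\twoheadrightarrow s''\xrightarrow{(a)}s'$ with $s''\models\varphi$ and $s'\models\psi$;
- $s\models\Delta\varphi$ iff $s\twoheadrightarrow s_0$ and $\varphi$ holds in all states of some divergence from $s_0$.

The *depth* of a formula is the ordinal that measures the nesting of its modalities.

**Theorem 2.1** [GLT09]. *The relation $\simeq$ is an equivalence and satisfies* (T), (D$_2$), (D$_3$) *and* (D$_4$). *It has the stuttering property: $s\twoheadrightarrow u\twoheadrightarrow t$ and $s\simeq t$ imply $s\simeq u$. Moreover, $s\simeq t$ iff $s$ and $t$ satisfy the same formulas.*

**Colourings.** A *colouring* $\mathcal C$ is an equivalence on $S$, and $\mathcal C(s)$ is the class of $s$. A transition is *$\mathcal C$-inert* if it is a $\tau$-step within a class. The pair $(a,\mathcal C(s'))$ is a *$\mathcal C$-exit* of $s$ if $s$ can take inert steps followed by a non-inert $a$-step into $\mathcal C(s')$. A state is *$\mathcal C$-divergent* if it has a divergence of inert steps.

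Two states have the same *$\mathcal C$-signature* if they have the same exits, and both or neither are divergent. A colouring is *stable* if states of the same colour have the same signature. The next lemma is a variant of the coloured-trace characterisation in [GLT09].

**Lemma 2.2.**
1. *Every stable colouring is included in $\simeq$.*
2. *If $\mathcal C$ includes $\simeq$ and $s\simeq t$, then $s$ and $t$ have the same $\mathcal C$-signature. In particular, $\simeq$ is stable.*

*Proof.* (1) For (T), answer an inert step by staying put and any other step by the corresponding exit. The premise of (D$_4$) makes $s$ divergent. Then $t$ is divergent too, and so has an inert step.

(2) Take a path witnessing an exit of $s$, and answer its steps one by one from $t$, using (T). By the stuttering property, all states of the answer before its last step lie in $\mathcal C(s)$. The last step is a real transition, because the step that it answers is not inert. Divergence is transferred by (D$_3$). ∎

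**Recursion in $\mathsf E_1$.** An ordinal is *recursively inaccessible* if it is admissible and a limit of admissible ordinals; $\iota$ is the least such ordinal.

For $h:\omega^{<\omega}\to\omega$, let $\mathsf E_1(h)=0$ if $h$ vanishes on all prefixes of some $f\in\omega^\omega$, and $\mathsf E_1(h)=1$ otherwise. A *query* is a program index together with arguments. Kleene's relation $q\downarrow n$, "query $q$ has value $n$", is the least relation closed under two kinds of rules.

- **(K1)** There is a decidable set of rules with finitely many premises $q_i\downarrow n_i$ and a conclusion $q\downarrow n$. These deal with initial functions, composition and enumeration.
- **(K2)** There is a decidable set of *oracle queries* $q$, with subqueries $q[v]$ computable from $q$ and $v\in\omega^{<\omega}$. If $q[v]\downarrow h(v)$ for all $v$, then $q\downarrow\mathsf E_1(h)$.

We use the following classical results.

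**Fact 2.3.**
1. [Hin78, Ch. VI and VIII] Every query has at most one value. A set $X\subseteq\omega$ is in $\Sigma_1(L_\iota)$ iff it is semirecursive in $\mathsf E_1$, that is, $X=\{k\mid q_k\text{ has a value}\}$ for a computable sequence of queries $q_k$. Some such sets are not elements of $L_\iota$.
2. [Hin78, Ch. VIII] The ordinals recursive in $\mathsf E_1$ are those below $\iota$. Thus for every $\alpha<\iota$ there is an oracle query $q$, all of whose subqueries have values, such that $\{v\mid q[v]\downarrow0\}$ is a well-founded tree of height at least $\alpha$.
3. [Bar75] $L_\iota$ satisfies $\Sigma_1$-recursion, $\Sigma_1$-boundedness and $\Delta_1$-separation. If a relation on $\omega$ belongs to $L_\iota$, then so do its well-founded part and the rank function on that part. Hence $L_\iota$ contains every set that is $\Sigma^1_1$ or $\Pi^1_1$ in one of its members.
4. [Sim09, Ch. VII] $\mathcal P(\omega)\cap L_\iota$ is a model of $\Delta^1_2$-comprehension and bar induction ($\Delta^1_2\text{-CA}+\text{BI}$). It is a $\beta$-model: $\Sigma^1_1$ statements with parameters from it hold in it iff they are true.

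## 3 Refinement stops at $\iota$

Fix an arithmetical LTS. We run the signature refinement of Blom and Orzan [BO03] transfinitely. Let $\mathcal C_0=S\times S$. Let $\mathcal C_{\alpha+1}$ consist of the pairs in $\mathcal C_\alpha$ with the same $\mathcal C_\alpha$-signature, and take intersections at limits. By Lemma 2.2, every $\mathcal C_\alpha$ includes $\simeq$.

**Lemma 3.1.** *For $\alpha<\iota$ we have $\mathcal C_\alpha\in L_\iota$, and the map $\alpha\mapsto\mathcal C_\alpha$ is $\Sigma_1$ over $L_\iota$.*

*Proof.* Let $\mathcal C\in L_\iota$. The $\mathcal C$-exits are arithmetical in $\mathcal C$. The set $D$ of $\mathcal C$-divergent states is determined by two properties:

- every member of $D$ has an inert step into $D$;
- $S\setminus D$ is closed under inert steps, and carries an ordinal-valued function that decreases along them.

By Fact 2.3(3), $D$ and such a function belong to $L_\iota$. So one refinement step is a $\Sigma_1$ operation on $L_\iota$, and $\Sigma_1$-recursion applies. ∎

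We shall use boundedness in the following form, familiar from Nadel's bound on Scott ranks [Nad74].

> (∗) If $\alpha\mapsto X_\alpha$ $(\alpha<\iota)$ is a decreasing sequence of nonempty subsets of $\omega$ and is $\Sigma_1$ over $L_\iota$, then $\bigcap_\alpha X_\alpha\neq\emptyset$.

Indeed, otherwise the map sending $n$ to the least $\alpha$ with $n\notin X_\alpha$ would be total and $\Sigma_1$. It would then be bounded below $\iota$, so some $X_\alpha$ would be empty.

Principle (∗) applies to finite paths, but not to the uncountably many divergences. The second part of the next lemma avoids this obstacle by treating a whole class at once.

**Lemma 3.2.**
1. *$(a,\mathcal C_\iota(s'))$ is a $\mathcal C_\iota$-exit of $s$ iff $(a,\mathcal C_\alpha(s'))$ is a $\mathcal C_\alpha$-exit of $s$ for all sufficiently large $\alpha<\iota$.*
2. *$s$ is $\mathcal C_\iota$-divergent iff it is $\mathcal C_\alpha$-divergent for all $\alpha<\iota$.*

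*Proof.* From left to right, the same witnessing path serves. We prove the converses.

(1) Let $X_\alpha$ be the set of finite paths from $s$ that consist of $\mathcal C_\alpha$-inert steps followed by an $a$-step into $\mathcal C_\alpha(s')$. These sets are decreasing and nonempty. By (∗), one path belongs to all of them. Its last step is not $\mathcal C_\iota$-inert: if $a=\tau$, then $s'\notin\mathcal C_\alpha(s)$ for large $\alpha$.

(2) Let $u\in\mathcal C_\iota(s)$. For every $\alpha<\iota$ we have $u\in\mathcal C_{\alpha+1}(s)$, so $u$ is $\mathcal C_\alpha$-divergent. Hence the set $X_\alpha$ of $\tau$-successors of $u$ in $\mathcal C_\alpha(s)$ is nonempty. By (∗), $u$ has a $\tau$-successor in $\mathcal C_\iota(s)$. This holds for every $u$ in the class, so the class contains a divergence from $s$. ∎

**Theorem 3.3.** *On an arithmetical LTS, $\simeq$ equals $\mathcal C_\iota$, and $\not\simeq$ is in $\Sigma_1(L_\iota)$.*

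*Proof.* States related by $\mathcal C_\iota$ have the same $\mathcal C_\alpha$-signature for every $\alpha<\iota$. By Lemma 3.2, $\mathcal C_\iota$ is therefore stable, and by Lemma 2.2 it equals $\simeq$. Thus $s\not\simeq t$ iff $(s,t)\notin\mathcal C_\alpha$ for some $\alpha<\iota$, which is $\Sigma_1$ by Lemma 3.1. ∎

## 4 Networks of well-foundedness tests

For the lower bound, the answers to infinitely many well-foundedness tests must be fed into a further test. The wiring need not be well-founded, so some tests never receive all their inputs. Such a test has to leave no observable trace.

### 4.1 Networks and their transition systems

We write $\omega^+$ for the set of nonempty finite sequences of numbers, and $\varepsilon$ for the empty sequence.

**Definition 4.1.** A *network* is a set of *gates*, which are words over a finite alphabet containing $0$ and $1$. Each gate $g$ has a set $\mathrm{In}(g)$ of gates as inputs, and is of one of the kinds below. The gates that *fire* form the least set closed under the stated rules.

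- A *test gate* has no inputs and carries two binary words $v_g$ and $w_g$. It fires if $v_g\neq w_g$.
- An *$\vee$-gate* fires if some input fires. An *$\wedge$-gate* fires if all inputs fire.
- A *path gate* has inputs $y_u$ ("yes") and $n_u$ ("no") for $u\in\omega^+$. It is *answered* if, for every $u$, at least one of $y_u$ and $n_u$ fires.
  - A *positive* path gate fires if it is answered and, for some $f\in\omega^\omega$, $y_u$ fires for all nonempty prefixes $u$ of $f$.
  - A *negative* path gate fires if it is answered and every $f\in\omega^\omega$ has a nonempty prefix $u$ for which $n_u$ fires.

The network is *coherent* if, at every path gate, $y_u$ and $n_u$ never both fire, and $y_u$ fires whenever some $y_{ui}$ does.

Fix a coherent network. For a path gate $g$, the set $T_g=\{\varepsilon\}\cup\{u\mid y_u\text{ fires}\}$ is a tree. An answered positive gate fires iff $T_g$ has an infinite branch. An answered negative gate fires iff it has none.

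We define an LTS $\mathcal T$, in the usual notation with prefixes and sums. Its actions are $\tau$, the letters of the alphabet, and four further actions $\mathsf a,\mathsf b,\mathsf c,\mathsf d$. For a word $w$, we let $\underline w$ stand for any state that performs the letters of $w$ and stops. Each gate $g$ contributes the states

$$P_g=\mathsf d.\underline g+\mathsf c.P'_g,\qquad Q_g=\mathsf d.\underline g+\mathsf c.Q'_g,\qquad V_J=\sum_{j\in\mathrm{In}(g)}\mathsf a.P_j+\sum_{j\in J}\mathsf a.Q_j .$$

Here $J$ ranges over those subsets of $\mathrm{In}(g)$ that occur below. We suppress the dependence of $V_J$ and the other auxiliary states on $g$. The states $P'_g$ and $Q'_g$ are as follows.

| kind of $g$ | $P'_g$ | $Q'_g$ |
|---|---|---|
| test | $\underline{v_g}$ | $\underline{w_g}$ |
| $\vee$ | $V_\emptyset$ | $V_{\mathrm{In}(g)}$ |
| $\wedge$ | $\mathsf b.V_\emptyset+\sum_{j\in\mathrm{In}(g)}\mathsf b.V_{\{j\}}$ | $\sum_{j\in\mathrm{In}(g)}\mathsf b.V_{\{j\}}$ |
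| positive path | $N_\varepsilon$ | $G$ |
| negative path | $N_\varepsilon$ | $H$ |

The entry for $\wedge$ is an instance of Defender's forcing [JS08]. The *gadget* of a path gate consists of the states

$$\begin{aligned}
B&=\tau.B+\textstyle\sum_{u\in\omega^+}\mathsf b.V_{\{y_u,n_u\}},\\
G&=\tau.B+\mathsf b.V_\emptyset,\\
H&=\tau.B+\tau.G+\tau.H,\\
M_u&=\tau.B+\mathsf b.V_{\{n_u\}} &&(u\in\omega^+),\\
N_u&=\tau.B+\tau.M_u+\textstyle\sum_{i\in\omega}\tau.N_{ui} &&(u\in\omega^{<\omega}),
\end{aligned}$$

where $M_\varepsilon$ denotes $G$.

The idea is that $G$ and $H$ both have access to $V_\emptyset$, but only $H$ can keep this option along a divergence. The state $N_u$ has the option when $u\in T_g$. So $N_\varepsilon$ behaves as $H$ or as $G$, according to whether $T_g$ has an infinite branch. If the gate is not answered, then $B$ has the option as well, and the whole gadget collapses into one class.

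To make this precise, we divide the gadget into *blocks*. If $g$ is not answered, there is a single block $\mathbf B$. If $g$ is answered, there are three:

$$\begin{aligned}
\mathbf B&=\{B\}\cup\{M_u,N_u\mid u\notin T_g\},\\
\mathbf G&=\{M_u\mid u\in T_g\}\cup\{N_u\mid u\in T_g\text{ lies on no infinite branch of }T_g\},\\
\mathbf H&=\{H\}\cup\{N_u\mid u\text{ lies on an infinite branch of }T_g\}.
\end{aligned}$$

### 4.2 Gates that do not fire

Let $\mathcal T^-$ be obtained from $\mathcal T$ by deleting the transitions $V_J\xrightarrow{\mathsf a}Q_j$ for which $j$ does not fire. This removes the circularity from the argument.

**Lemma 4.2.** *In $\mathcal T^-$, states in the same block are equivalent, and $P_g\simeq Q_g$ for every gate $g$ that does not fire.*

*Proof.* If $J$ and $J'$ contain the same firing gates, then $V_J$ and $V_{J'}$ have the same transitions in $\mathcal T^-$, and so are equivalent. For a path gate this has two consequences.

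(a) *Every $\mathsf b$-step from $\mathbf B$ leads to a state equivalent to a $\mathsf b$-successor of $B$.* If $n_u$ fires, then $y_u$ does not, so $V_{\{n_u\}}\simeq V_{\{y_u,n_u\}}$. This covers answered gates. If the gate is not answered, the remaining targets are equivalent to $V_\emptyset$. Moreover, $V_\emptyset\simeq V_{\{y_v,n_v\}}$ for any $v$ at which neither input fires.

(b) *Every $\mathsf b$-step from $\mathbf G$ leads to a state equivalent to $V_\emptyset$.* This holds because $n_u$ does not fire for nonempty $u\in T_g$.

Let $\mathcal R$ be the union of $\simeq$ with the relation of being in the same block. We check (T) and (D$_2$) for $s$ and $t$ in the same block.

For (T), a step of $s$ is answered as follows.

- A $\tau$-step within the block is answered by staying put.
- A $\tau$-step from $\mathbf G$ or $\mathbf H$ into $\mathbf B$ is answered by $t\xrightarrow{\tau}B$.
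- A $\tau$-step from $\mathbf H$ into $\mathbf G$ is answered by $H\xrightarrow{\tau}G$ or by $N_u\xrightarrow{\tau}M_u$.
- A $\mathsf b$-step from $\mathbf B$ is answered via $t\xrightarrow{\tau}B$, by (a).
- A $\mathsf b$-step from $\mathbf G$ is answered directly if $t=M_u$, and via $M_u$ if $t=N_u$, by (b).

There are no other steps, because $T_g$ is a tree.

For (D$_2$), take a divergence from $s$. If it meets $\mathbf B$, use $t\xrightarrow{\tau}B$. Otherwise it stays in $\mathbf H$, since $\mathbf G$ contains no divergence and can only be left for $\mathbf B$. In that case $t\in\mathbf H$, and $t$ has a $\tau$-successor in $\mathbf H$. So $\mathcal R$ is a bisimulation.

Now suppose that $g$ does not fire. It suffices to show $P'_g\simeq Q'_g$.

- For a test gate the two words are equal.
- For an $\vee$-gate no input fires, so $V_{\mathrm{In}(g)}\simeq V_\emptyset$.
- For an $\wedge$-gate some input $j$ does not fire, so $V_\emptyset\simeq V_{\{j\}}$.
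- For a path gate, $P'_g$ and $Q'_g$ lie in the same block. This block is $\mathbf B$ if $g$ is not answered. Otherwise it is $\mathbf G$ for a positive gate and $\mathbf H$ for a negative one. ∎

**Proposition 4.3.** *The conclusions of Lemma 4.2 also hold in $\mathcal T$.*

*Proof.* Let $\mathcal C$ be the relation $\simeq$ of $\mathcal T^-$. It is stable in $\mathcal T^-$. Each deleted transition $V_J\xrightarrow{\mathsf a}Q_j$ runs parallel to a transition $V_J\xrightarrow{\mathsf a}P_j$, and $\mathcal C(P_j)=\mathcal C(Q_j)$ by Lemma 4.2. Restoring the deleted transitions therefore changes no $\mathcal C$-signature. So $\mathcal C$ is stable in $\mathcal T$, and Lemma 2.2(1) applies. ∎

### 4.3 Gates that fire

The converse holds for coarser equivalences too. Call an equivalence $\approx$ *divergence-respecting* if it includes $\simeq$, satisfies (D$_4$), and is a weak bisimulation. The last requirement means that $s\approx t$ and $s\xrightarrow{a}s'$ imply $t\twoheadrightarrow\cdot\xrightarrow{(a)}\cdot\twoheadrightarrow t'$ with $s'\approx t'$. Examples are $\simeq$ itself and weak bisimilarity with explicit divergence [FKW17].

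Fix such an equivalence, and call a gate $j$ *separated* if $P_j\not\approx Q_j$.

**Lemma 4.4.**
1. *If $J$ contains a separated gate, then $V_J\not\approx V_\emptyset$.*
2. *Suppose that at a path gate, for every $u$, one of $y_u$ and $n_u$ is separated. Then $B$, $G$ and $H$ are pairwise inequivalent under $\approx$.*

*Proof.* (1) The states $P_j$, $Q_j$ and $V_J$ have no $\tau$-steps. So if $V_J\approx V_\emptyset$ and $j\in J$, then $Q_j\approx P_i$ for some input $i$. The $\mathsf d$-steps give $\underline j\approx\underline i$, whence $i=j$. Thus $j$ is not separated.

(2) By (1), no $\mathsf b$-successor of $B$ is equivalent to $V_\emptyset$. The only $\tau$-successor of $B$ is $B$, so $G\not\approx B$. Since $H\xrightarrow{\tau}G$, also $H\not\approx B$. If $H\approx G$, then (D$_4$), applied to the loop at $H$, gives $G\to^+t'$ with $H\approx t'$. But then $t'=B$, which is impossible. ∎

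**Theorem 4.5.** *In the LTS of a coherent network, $P_g\simeq Q_g$ if $g$ does not fire, and $P_g\not\approx Q_g$ if $g$ fires.*

*Proof.* The first claim is part of Proposition 4.3. For the second, we show that the set of gates that both fire and are separated is closed under the rules of Definition 4.1.

Suppose that a rule yields $g$ from inputs in this set, and that $P_g\approx Q_g$. Then each of $P'_g$ and $Q'_g$ is equivalent to a state reachable by $\tau$-steps from the other.

If $g$ is not a path gate, there are no such steps, so $P'_g\approx Q'_g$.

- For a test gate this contradicts $v_g\neq w_g$.
- For an $\vee$-gate it contradicts Lemma 4.4(1).
- For an $\wedge$-gate it gives $V_\emptyset\approx V_{\{j\}}$ for some input $j$, again contradicting Lemma 4.4(1).

If $g$ is a path gate, then it is answered and Lemma 4.4(2) applies.

- If $g$ is positive, then $N_\varepsilon\in\mathbf H$, so $P'_g\simeq H$. But $Q'_g=G$ reaches only $G$ and $B$ by $\tau$-steps.
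- If $g$ is negative, then $Q'_g=H$. But $P'_g=N_\varepsilon\in\mathbf G$ reaches by $\tau$-steps only states of $\mathbf G$ and $\mathbf B$, which are equivalent to $G$ or $B$.

Either way $H\approx G$ or $H\approx B$, a contradiction. ∎

## 5 The upper bound is attained

An LTS is *prefix-recognisable* [Cau03] if it has finitely many actions, its states form a regular set of words, and each relation $\xrightarrow{a}$ is a finite union of relations
$$\{(uw,vw)\mid u\in U,\ v\in V,\ w\in W\}$$
with $U$, $V$ and $W$ regular. Such systems are computable and have a decidable monadic second-order theory.

We describe a network for $\downarrow$ by a program that accesses its variables as a stack. The LTS of that network will be prefix-recognisable.

### 5.1 A program for $\mathsf E_1$

Variables range over binary words, and a *term* is a concatenation of variables and letters. A *program* is a finite set of equations $X(x_1,\dots,x_k)=\varphi_X$, whose bodies are generated by

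$$\varphi::= t\neq t'\mid\varphi\vee\varphi\mid\varphi\wedge\varphi\mid\exists x\,\varphi\mid\forall x\,\varphi\mid X(\vec x)\mid\mathsf P^+x\,(\varphi,\varphi)\mid\mathsf P^-x\,(\varphi,\varphi).$$

Code sequences as words by letting $\ulcorner\varepsilon\urcorner$ be empty and $\ulcorner ui\urcorner=10^i\,\ulcorner u\urcorner$. The formula $\mathsf P^\pm x\,(\varphi,\psi)$ holds under the condition for a positive or negative path gate to fire. Here "$y_u$ fires" is read as "$\varphi$ holds for $x=\ulcorner u\urcorner$", and "$n_u$ fires" as "$\psi$ holds for $x=\ulcorner u\urcorner$". All constructs are monotone, and a program denotes its least solution.

At each position in a body, list the variables in scope as $x_1,\dots,x_m$: first the bound variables, from the innermost binder outwards, and then the parameters. We require the following *stack discipline*.

- In each term, variables occur at most once and in this order.
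- Each call has the form $X(x_1,\dots,x_k)$.

**Lemma 5.1.** *Equalities between such terms, calls with arbitrary variables as arguments, and all recursively enumerable relations can be expressed under the stack discipline.*

*Proof.* By considering the longest common prefix of the two sides, one sees that $t=t'$ is equivalent to

$$\forall z''\,\forall z'\,\forall z\bigwedge_{c\in\{0,1\}}\Big(\big(t\neq zcz'\vee(t'\neq z\wedge t'\neq z\bar cz'')\big)\wedge\big(t'\neq zcz'\vee t\neq z\big)\Big),$$

where $\bar c=1-c$. A call $X(z_1,\dots,z_k)$ is then expressed by
$$\exists x_k\cdots\exists x_1\,\Big(\bigwedge_i x_i=z_i\wedge X(x_1,\dots,x_k)\Big).$$

A recursively enumerable relation is accepted by a machine with finitely many binary stacks. Introduce one predicate for each control state, saying that the machine accepts from the given stack contents. The equations for these predicates need only $\exists$, $\vee$, $\wedge$, calls, and the equalities $x=0y$, $x=1y$ and $x=\varepsilon$. ∎

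We may thus code numbers, sequences, queries and rules as words, and use decidable relations and computable functions freely. Let $\mathit{Rule}(r,q,n)$ say that $r$ is a rule of (K1) with conclusion $q\downarrow n$. Let $\mathit{Prem}(r,q',n')$ say that $q'\downarrow n'$ is one of its premises. Write $\preceq$ for the prefix order on sequences, and extend $q[v]$ computably to all queries. Our program is

$$\begin{aligned}
\mathit{Val}(q,n)={}&\exists r\,\big(\mathit{Rule}(r,q,n)\wedge\forall q'\,\forall n'\,(\neg\mathit{Prem}(r,q',n')\vee\mathit{Val}(q',n'))\big)\\
&\vee\Big(\mathit{Oracle}(q)\wedge\forall v\,\exists m\,\mathit{Val}(q[v],m)\\
&\qquad\wedge\big((n=0\wedge\mathsf P^+u\,(\mathit{Yes}(q,u),\mathit{No}(q,u)))\\
&\qquad\quad\vee(n=1\wedge\mathsf P^-u\,(\mathit{Yes}(q,u),\mathit{No}(q,u)))\big)\Big),\\
\mathit{Yes}(q,u)={}&\forall v\,(v\not\preceq u\vee\mathit{Val}(q[v],0)),\\
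\mathit{No}(q,u)={}&\exists v\,\exists m\,(v\preceq u\wedge m\neq0\wedge\mathit{Val}(q[v],m)),\\
\mathit{Halt}(q)={}&\exists n\,\mathit{Val}(q,n).
\end{aligned}$$

**Lemma 5.2.** *In the least solution, $\mathit{Val}(q,n)$ holds iff $q\downarrow n$.*

*Proof.* The first disjunct makes $\mathit{Val}$ closed under (K1). Suppose that $q$ is an oracle query and that $\mathit{Val}(q[v],h(v))$ holds for all $v$. Then $\mathit{Yes}(q,u)$ holds if $h$ vanishes on all prefixes of $u$, and $\mathit{No}(q,u)$ holds otherwise. So the second disjunct yields $\mathit{Val}(q,\mathsf E_1(h))$. Thus $\mathit{Val}$ is closed under (K2) too, and includes $\downarrow$.

Conversely, substitute $\downarrow$ for $\mathit{Val}$ in the right-hand sides. The first disjunct implies $q\downarrow n$ by (K1). The second implies that there is an $h$ with $q[v]\downarrow h(v)$ for all $v$. As values are unique, it also implies $n=\mathsf E_1(h)$, so $q\downarrow n$ by (K2). By leastness, $\mathit{Val}$ is included in $\downarrow$. ∎

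### 5.2 A prefix-recognisable system

A *stack* is a word $\sigma=w_1\#w_2\#\cdots w_l\#$ with binary words $w_i$ as entries. It gives $x_i$ the value $w_i$.

As gates we take the words $\varphi\sigma$. Here $\varphi$ is an occurrence of a subformula in the program, regarded as a single letter, and $\sigma$ has an entry for each variable in scope at $\varphi$, and possibly more. The kind and the inputs of $\varphi\sigma$ depend on $\varphi$.

- For $t\neq t'$ it is a test gate carrying the values of $t$ and $t'$.
- For $\psi_1\vee\psi_2$ or $\psi_1\wedge\psi_2$ it is an $\vee$- or $\wedge$-gate with inputs $\psi_1\sigma$ and $\psi_2\sigma$.
- For $\exists x\,\psi$ or $\forall x\,\psi$ it is an $\vee$- or $\wedge$-gate with inputs $\psi\,w\#\sigma$ for $w\in\{0,1\}^*$.
- For a call of $X$ it is an $\vee$-gate with the single input $\varphi_X\sigma$.
- For $\mathsf P^\pm x\,(\psi_1,\psi_2)$ it is a positive or negative path gate with $y_u=\psi_1\ulcorner u\urcorner\#\sigma$ and $n_u=\psi_2\ulcorner u\urcorner\#\sigma$.

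The firing rules are now the clauses that define the least solution. So $\varphi\sigma$ fires iff $\varphi$ holds under $\sigma$.

The network is coherent. Indeed, $\mathit{Yes}(q,ui)$ implies $\mathit{Yes}(q,u)$, and by Lemma 5.2 and uniqueness of values $\mathit{Yes}(q,u)$ excludes $\mathit{No}(q,u)$. Let $\mathcal S$ be the LTS of this network.

**Lemma 5.3.** *$\mathcal S$ is prefix-recognisable.*

*Proof.* Besides $\varphi\sigma$, a state contributed by the gate $\varphi\sigma$ depends on at most one word $w$. This word is $\ulcorner u\urcorner$ for $M_u$, $N_u$, $V_{\{n_u\}}$ and $V_{\{y_u,n_u\}}$. It is the value of the bound variable for $V_{\{j\}}$ at a quantifier.

Write the state as $p\sigma$ or $p\,w\#\sigma$. The control symbol $p$ records $\varphi$ and the role of the state, and ranges over a finite set.

By inspection, every transition between these states acts as follows. It replaces the control symbol, possibly removes the entry $w\#$, and possibly prefixes an arbitrary word from one of the regular sets $\{0,1\}^*\#$, $(10^*)^+\#$ and $10^*$. The last set is used for $N_u\xrightarrow{\tau}N_{ui}$. All these are prefix-recognisable rules.

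The state $\underline{\varphi\sigma}$ performs $\varphi$ and then pops and performs the letters of $\sigma$. To perform the value of a term, keep the unprocessed part of the term in the control symbol. By the stack discipline its variables are met in stack order. The next letter is therefore obtained by discarding a bounded number of entries, and then either popping a letter or taking one from the term. This too is a prefix-recognisable rule. ∎

**Theorem 5.4.** *For every $X\in\Sigma_1(L_\iota)$ there is a computable sequence of pairs $(s_k,t_k)$ of states of $\mathcal S$ such that*

- *if $k\notin X$, then $s_k\simeq t_k$;*
- *if $k\in X$, then $s_k\not\approx t_k$ for every divergence-respecting equivalence $\approx$.*

*In particular, $\not\simeq$ on $\mathcal S$ is many-one complete for $\Sigma_1(L_\iota)$.*

*Proof.* Take queries $q_k$ as in Fact 2.3(1), and let $g$ be the gate $\varphi_{\mathit{Halt}}\,q_k\#$. By Lemma 5.2 it fires iff $k\in X$. Put $(s_k,t_k)=(P_g,Q_g)$ and apply Theorem 4.5. Membership in $\Sigma_1(L_\iota)$ is Theorem 3.3. ∎

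**Corollary 5.5.** *On $\mathcal S$, the relation $\simeq$ does not belong to $L_\iota$. It is neither $\Sigma^1_1$ nor $\Pi^1_1$ relative to any set in $L_\iota$. Moreover, $\mathcal C_\alpha\neq{\simeq}$ for every $\alpha<\iota$.*

*Proof.* Use Theorem 5.4, Fact 2.3(1) and (3), and Lemma 3.1. ∎

In particular, no transformation of $\mathcal S$ that is recursive in $\mathsf E_1$ turns $\simeq$ into ordinary strong, branching or weak bisimilarity. This includes transformations that iterate the hyperjump along a recursive ordinal.

### 5.3 CCS

We take CCS [Mil89] with finite sums, finitely many defining equations, and unguarded recursion. Its transition relation is recursively enumerable, so Theorem 3.3 applies.

**Theorem 5.6.** *There is a finite CCS specification on whose terms $\not\simeq$ is many-one complete for $\Sigma_1(L_\iota)$.*

*Proof.* We compute from each state $s$ of $\mathcal S$ a term equivalent to it. The set $I(s)$ of actions enabled in $s$ is computable. There is also a computable function $\mathit{next}$ such that, for $a\in I(s)$, the values $\mathit{next}(s,a,k)$ with $k\in\omega$ are exactly the $a$-successors of $s$.

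For each of the finitely many sets $I$ of actions of $\mathcal S$, define, using fresh channels,

$$\mathit{Gen}_I=\sum_{a\in I}a.\overline{\ell_a}.\overline{\mathit{end}}.0+\big(\mathit{Gen}_I[\mathit{go}/\mathit{end}]\mid\mathit{go}.\overline{\mathit{tick}}.\overline{\mathit{end}}.0\big)\backslash\mathit{go}.$$

By induction on derivations, $\mathit{Gen}_I$ has exactly one transition for each $a\in I$ and $k\in\omega$. Its label is $a$. Its target deterministically outputs $\ell_a$, then $k$ ticks, then $\mathit{end}$, with finitely many $\tau$-steps in between. Call these transitions *choice steps*.

Deterministic counter machines can be implemented in CCS so that each instruction takes finitely many $\tau$-steps (see, e.g., [BGZ03]). Take a machine that holds $s$ and repeats the following:

1. compute $I(s)$, and start $\mathit{Gen}_{I(s)}$ in parallel;
2. read $\ell_a$, and count the number $k$ of ticks before $\mathit{end}$;
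3. replace $s$ by $\mathit{next}(s,a,k)$.

Restrict all auxiliary channels. Relate each reachable term $P$ to the state $s$ selected by the latest choice step, or to the initial state if there has been none.

Every step of $P$ is either a choice step, which mirrors a transition of $s$, or an administrative $\tau$-step, which preserves the relation with $s$. Every maximal sequence of administrative steps is finite, and ends in a term whose choice steps mirror all transitions of $s$. This gives (T) in both directions.

For (D$_2$), a divergence from $P$ contains a choice step, and the first one mirrors a $\tau$-step of $s$. Conversely, given a divergence from $s$, the term $P$ either has an administrative step or can mirror the first step of that divergence. So $P\simeq s$, and Theorem 5.4 applies. ∎

## 6 The modal and relational characterisations need $\iota$

Theorem 3.3 and Corollary 5.5 show that $\iota$ is the exact bound for refining colourings. We now turn to the other two characterisations.

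### 6.1 The depth of distinguishing formulas

**Theorem 6.1.** *In an arithmetical LTS, any two inequivalent states are distinguished by a formula of depth below $\iota$ with countable conjunctions. For every $\alpha<\iota$, the system $\mathcal S$ has inequivalent states that agree on all formulas of depth at most $\alpha$.*

*Proof.* Every $\mathcal C_\alpha$ has the stuttering property, by induction on $\alpha$. For the successor step, let $s\twoheadrightarrow u\twoheadrightarrow t$ with $t\in\mathcal C_{\alpha+1}(s)$. This path is $\mathcal C_\alpha$-inert by the induction hypothesis. So the exits and divergence of $t$ are inherited by $u$, and those of $u$ by $s$. Hence all three states have the same $\mathcal C_\alpha$-signature.

Suppose that each class $C$ of $\mathcal C_\alpha$ is defined by a formula $\chi_C$ of depth at most $\alpha$. Let $s\in C$, and let $a\neq\tau$ or $C'\neq C$. By the stuttering property, $s$ has the exit $(a,C')$ iff $s\models\chi_C\,a\,\chi_{C'}$, and $s$ is $\mathcal C_\alpha$-divergent iff $s\models\Delta\chi_C$. So each class of $\mathcal C_{\alpha+1}$ is defined by a countable conjunction of depth at most $\alpha+1$. At limits we take conjunctions. The first claim now follows from Theorem 3.3.

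For the second claim, work in $\mathcal S$. All $\tau$-steps lie within gadgets, so by Proposition 4.3 every $\tau$-path changes its $\simeq$-class at most twice. We need the following observation.

> If $t\in\mathcal C_{\gamma+k}(s)$, and a $\tau$-path from $s$ to $s''$ changes its $\simeq$-class at most $k$ times, then $t\twoheadrightarrow t''$ for some $t''\in\mathcal C_\gamma(s'')$.

This is proved by induction on $k$. If $k=0$, or if the path stays in $\mathcal C_{\gamma+k-1}(s)$, take $t''=t$. Otherwise the first step out of that class gives a $\mathcal C_{\gamma+k-1}$-exit of $s$, which $t$ shares. That step changes the $\simeq$-class, so the induction hypothesis applies to the rest of the path.

Let $\varphi$ and $\psi$ be invariant under $\mathcal C_\beta$, and let $t\in\mathcal C_{\beta+3}(s)$. We use the observation with $\gamma=\beta+1$ and $k=2$.

- Suppose that $s\twoheadrightarrow s''\xrightarrow{(a)}s'$ witnesses $s\models\varphi\,a\,\psi$. If $a=\tau$ and $s'\in\mathcal C_\beta(s'')$, then $t''$ satisfies both $\varphi$ and $\psi$. Otherwise $t''$ shares the exit $(a,\mathcal C_\beta(s'))$ with $s''$. In both cases $t\models\varphi\,a\,\psi$.
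- Suppose that $s\models\Delta\varphi$. The witnessing divergence eventually stays in one $\simeq$-class; choose $s''$ in that part. Then $s''$ is $\mathcal C_\beta$-divergent, and hence so is $t''$. Thus $t\models\Delta\varphi$.

By structural induction, formulas of depth at most $\alpha$ are invariant under $\mathcal C_{3\cdot\alpha}$. For $\alpha<\iota$ we have $3\cdot\alpha<\iota$, so this colouring is strictly coarser than $\simeq$ by Corollary 5.5. ∎

### 6.2 The range of rank functions

Following Namjoshi [Nam97], one can replace the divergence condition by a condition on single steps of $s$. A *ranked bisimulation* is a symmetric relation $\mathcal R$ satisfying (T), together with a map $\rho$ from $\mathcal R$ to the ordinals such that:

- **(W)** If $s\mathrel{\mathcal R}t$, $s\xrightarrow{\tau}s'$ and $s'\mathrel{\mathcal R}t$, and there is no $t'$ with $t\to^+t'$ and $s\mathrel{\mathcal R}t'$, then $\rho(s',t)<\rho(s,t)$.

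A violation of (D$_4$) would give an infinite descending sequence of ranks. So every ranked bisimulation is included in $\simeq$.

**Theorem 6.2.** *On an arithmetical LTS, $\simeq$ is a ranked bisimulation with ranks below $\iota$. For every $\alpha<\iota$, the system $\mathcal S$ has states $s\simeq t$ such that $\rho(s,t)\ge\alpha$ in every ranked bisimulation that relates them.*

*Proof.* If $s$ is $\simeq$-divergent, put $\rho(s,t)=0$. In that case $t$ has a $\simeq$-inert step, so (W) is vacuous.

Otherwise, let $\rho(s,t)$ be the rank of $s$ under $\simeq$-inert steps. This gives (W). By Lemma 3.2(2), $s$ is not $\mathcal C_\beta$-divergent for some $\beta<\iota$. Its rank under $\mathcal C_\beta$-inert steps is below $\iota$ by Fact 2.3(3), and bounds $\rho(s,t)$.

For the second claim, take $q$ as in Fact 2.3(2), and consider a path gate $g$ whose stack assigns this query to the variable $q$. The gate is answered, and $T_g$ is well-founded of height at least $\alpha$. By Proposition 4.3, $N_u\simeq G$ for all $u\in T_g$. By Theorem 4.5 and Lemma 4.4(2), $G\not\simeq B$.

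Let $(\mathcal R,\rho)$ be a ranked bisimulation with $N_u\mathrel{\mathcal R}G$, and let $ui\in T_g$. The only state with $G\to^+t'$ is $B$, which is related to neither $N_u$ nor $N_{ui}$. So (T) forces $N_{ui}\mathrel{\mathcal R}G$, and (W) forces $\rho(N_{ui},G)<\rho(N_u,G)$. Hence, if $N_\varepsilon\mathrel{\mathcal R}G$, then $\rho(N_\varepsilon,G)$ is at least the height of $T_g$. ∎

### 6.3 The strength of the modal characterisation

Theorem 2.1 implies the following statement.

> **(HM)** Any two states of $\mathcal S$ are related by a bisimulation or distinguished by a formula with countable conjunctions.

This is a statement of second-order arithmetic. A formula is coded as a well-founded tree. It distinguishes two states if some assignment of truth values to its subformulas at all states obeys the semantic clauses and separates the two.

**Theorem 6.3.** *There are equivalent states of $\mathcal S$ that are not related by any bisimulation in $L_\iota$. Consequently,* (HM) *is not provable in $\Delta^1_2\text{-CA}+\text{BI}$.*

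*Proof.* Condition (T) is arithmetical in $\mathcal R$. Condition (D$_4$) says that a certain relation, arithmetical in $\mathcal R$, is well-founded. Namely, among the pairs $(s,t)\in\mathcal R$ such that no $t'$ has $t\to^+t'$ and $s\mathrel{\mathcal R}t'$, there must be no infinite sequence of $\tau$-steps in the first component.

By Fact 2.3(3), being a bisimulation is therefore $\Sigma_1$ over $L_\iota$. If every equivalent pair had a witness in $L_\iota$, then $\simeq$ would be $\Sigma_1$ over $L_\iota$. By Theorem 3.3 it would be $\Delta_1$, and so belong to $L_\iota$. This contradicts Corollary 5.5.

Take $s\simeq t$ without such a witness, and consider the $\beta$-model $\mathcal P(\omega)\cap L_\iota$. Three notions are absolute for it: being a bisimulation, being a formula, and obeying the semantic clauses. Indeed, each is built from $\Sigma^1_1$ statements by connectives and number quantifiers.

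So the model contains no bisimulation relating $s$ and $t$. It contains no formula distinguishing them either, because by Theorem 2.1 none exists. Thus (HM) fails in a model of $\Delta^1_2\text{-CA}+\text{BI}$. ∎

## 7 Simulation with explicit divergence is harder

The proof of Lemma 3.2(2) depends on working with classes of an equivalence. We show that without symmetry the upper bound fails.

Let $\sqsubseteq$ be the largest relation, not necessarily symmetric, that satisfies (T) and (D$_2$). A set is *$\Sigma^1_1$-inductive* if it is many-one reducible to the least fixed point of a monotone $\Sigma^1_1$ operator on $\mathcal P(\omega)$. These sets include all subsets of $\omega$ in $L_\kappa$ for an admissible $\kappa>\iota$ [RA74].

**Theorem 7.1.** *On every computable LTS, $\not\sqsubseteq$ is $\Sigma^1_1$-inductive. Every $\Sigma^1_1$-inductive set is many-one reducible to $\not\sqsubseteq$ on some computable LTS.*

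*Proof.* At a given pair of states, (T) and (D$_2$) are $\Pi^1_1$ conditions that are monotone in $\mathcal R$. This gives the first claim.

Let $\Gamma$ be a monotone $\Sigma^1_1$ operator with least fixed point $I$. By monotonicity and Kleene's normal form, there is a decidable $R$ such that $n\in\Gamma(X)$ iff there are $Y\subseteq X$ and $f'\in\omega^\omega$ with $R(n,Y{\restriction}k,f'{\restriction}k)$ for all $k$.

Code $(Y,f')$ as one function $f$, and define $e(n,u)$ for $u\in\omega^{<\omega}$ as follows. It is $\bot$ if $R$ fails on the data coded by $u$. Otherwise it is $k$ if $u$ has length $k+1$ and declares $k\in Y$, and it is $\top$ in the remaining cases. Then $e$ is computable, and

$$n\in\Gamma(X)\iff\exists f\ \forall k\ \ e(n,f{\restriction}k)\in X\cup\{\top\}.$$

Use the actions $\tau$, $\mathsf d$, and $a_u$ for $u\in\omega^{<\omega}$. Let $U$ have a loop for every action. Put $s_\top=U$, $s_\bot=t_\bot=t_\top=0$ and $s_n=s_{n,\varepsilon}$, where

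$$\begin{aligned}
s_{n,w}&=\textstyle\sum_i\tau.s_{n,wi}+\sum_{u\preceq w}a_u.s_{e(n,u)}+\sum_{u\not\preceq w}a_u.U,\\
t_n&=\textstyle\sum_u\tau.t_{n,u}+\sum_v a_v.U,\\
t_{n,u}&=\textstyle\tau.t_{n,u}+a_u.t_{e(n,u)}+\sum_{v\neq u}a_v.U.
\end{aligned}$$

Because of the action $\mathsf d$, we have $U\not\sqsubseteq t_m$ for every $m\in\omega\cup\{\top,\bot\}$. We claim that $s_n\sqsubseteq t_n$ iff $n\notin I$.

For the direction from right to left, consider the relation consisting of

- $(0,0)$ and all pairs $(s,U)$;
- the pairs $(s_{n,w},t_n)$ with $n\notin I$;
- the pairs $(s_{n,w},t_{n,u})$ with $u\preceq w$ and $e(n,u)\notin I\cup\{\top\}$.

It satisfies (T): answer $\tau$-steps by staying put, and visible steps directly. Condition (D$_2$) is immediate when the right-hand state has a $\tau$-loop.

For $(s_{n,w},t_n)$, a divergence determines a function $f$ extending $w$. Since $n\notin\Gamma(I)$, some prefix $u$ of $f$ has $e(n,u)\notin I\cup\{\top\}$. Then $t_n\xrightarrow{\tau}t_{n,u}$, and all sufficiently late states of the divergence are related to $t_{n,u}$.

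For the other direction, it suffices to show that $X=\{n\mid s_n\not\sqsubseteq t_n\}$ is closed under $\Gamma$. Let $f$ witness $n\in\Gamma(X)$, and suppose that $s_n\sqsubseteq t_n$. By (D$_2$), $s_{n,w}\sqsubseteq t_{n,u}$ for some $u$ and some prefix $w$ of $f$.

Comparing $a_u$-steps gives $U\sqsubseteq t_{e(n,u)}$ if $u\not\preceq w$, and $s_{e(n,u)}\sqsubseteq t_{e(n,u)}$ if $u\preceq w$. The former is impossible. So is the latter, since then $e(n,u)\in X\cup\{\top\}$. ∎

By Theorem 3.3, the relation $\simeq$ of any arithmetical LTS belongs to $L_{\iota+1}$. Its Turing jump is therefore $\Sigma^1_1$-inductive. So on a suitable computable LTS, $\sqsubseteq$ is not Turing reducible to BB$^\Delta$ on any computable LTS.

**Comment on infinite branching.** The gadget of Section 4 gives a state infinitely many $\tau$-successors, and this cannot be avoided. If every state has finitely many, then König's lemma makes (D$_2$) arithmetical in $\mathcal R$, and BB$^\Delta$ is $\Sigma^1_1$ like the other bisimilarities. The whole distance from $\Sigma^1_1$ to $\iota$ thus comes from combining explicit divergence with unbounded internal choice, as provided by unguarded recursion, random assignment, or summation over an infinite data type.
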